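\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}

\title[Uniform bounds for torsion in codimension 2]{A short proof of the uniform bounds for torsion cycles of codimension 2}
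\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Charles and Pirutka bounded the torsion in $CH^2$ uniformly in families of smooth projective varieties over number fields with $H^2(X,\cO_X)=0$. We give a short proof of their theorems. The exponent is controlled by one correspondence that factors through a curve. The order is then bounded by counting, with no appeal to the class field theory of curves or to reciprocity laws for abelian varieties.

\medskip
\noindent\textsc{R\'esum\'e.} Nous red\'emontrons bri\`evement les bornes uniformes de Charles et Pirutka pour la torsion de $CH^2$, \`a l'aide d'une correspondance qui se factorise par une courbe et d'un argument de comptage.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}

Let $X$ be a smooth projective variety over a number field. The torsion of $CH^1(X)$ is governed by the Picard variety and the N\'eron--Severi group, and it is finite. In codimension $2$, Bloch's method and the Merkurjev--Suslin theorem \cite{MS} exhibit the torsion as a subquotient of $H^3(X,\Q/\Z(2))$. That group is usually infinite, so more is needed to obtain finiteness. The basic result is due to Colliot-Th\'el\`ene, Raskind and Salberger.

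\begin{theorem}[\cite{CTR}, \cite{Sa}]\label{thm:CTR}
If $X$ is geometrically integral and $H^2(X,\cO_X)=0$, then $CH^2(X)$ has finite torsion.
\end{theorem}

By analogy with uniform boundedness for torsion points of abelian varieties, Charles and Pirutka \cite{CP} studied how this finite group varies in a family. The purpose of this note is to simplify the proofs of their results.

\subsection{The example of Ch\^atelet surfaces}

Exponent and order behave differently. For a geometrically rational surface one has $H^3(\bar X,\Q/\Z(2))=0$, so Theorem \ref{thm:key} below bounds the exponent of $CH^2(X)_\tors$ throughout any family of such surfaces. However, for the Ch\^atelet surfaces $y^2-az^2=x(x-t_1)(x-t_2)$ over $\Q$, the order is unbounded as $(t_1,t_2)$ varies \cite[\S1.2]{CP}. These examples acquire more and more places of bad reduction, which is why the bound on the order concerns integral points of the base.

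\subsection{Statement of the results}

By a \emph{family} we mean a smooth projective morphism with geometrically integral fibres. We consider families $\pi:\cX\to S$ satisfying
\begin{equation}\tag{H}
H^2(\cX_s,\cO_{\cX_s})=0\quad\text{for every point $s\in S$ of characteristic $0$.}
\end{equation}
The first result concerns the exponent over a one-dimensional base.

\begin{theorem}[{\cite[Th\'eor\`eme 1.2]{CP}}]\label{thm:curve}
Let $\pi:\cX\to S$ be a family satisfying {\rm(H)}, where $S$ is a geometrically integral quasi-projective curve over a number field $k$. Given a prime $\ell$ and an integer $d\geq1$, there is $N=N(\pi,\ell,d)$ such that $\ell^N$ kills $CH^2(\cX_s)\{\ell\}$ whenever $s\in S(K)$ and $[K:k]\leq d$.
\end{theorem}

The main theorem concerns the order, over a base of any dimension.

\begin{theorem}[{\cite[Th\'eor\`eme 1.4]{CP}}]\label{thm:main}
Let $\pi:\cX\to\cS$ be a family satisfying {\rm(H)}, with $\cS$ of finite type over $\Z$. Let $k$ be a number field and $U\subset\Spec\cO_k$ a nonempty open subset. There is $N=N(\pi,U)$ such that
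\[
|CH^2(\cX_s)_\tors|\leq N
\]
for every $s\in\cS(k)$ that extends to a morphism $U\to\cS$.
\end{theorem}

In \cite{CP} the vanishing in (H) is also assumed at points of positive characteristic; we do not need this. Nor do we use Theorem \ref{thm:CTR}, which is the case $\cS=U$. Both theorems rest on the following statement, in which the ground field plays no role.

\begin{theorem}\label{thm:key}
Let $\pi:\cX\to S$ be a family satisfying {\rm(H)}, with $S$ of finite type over $\Q$. There is $M=M(\pi)\geq1$ such that, for every field $K$ and every $s\in S(K)$, the group $M\cdot CH^2(\cX_s)_\tors$ is a subquotient of $H^3(\cX_{\bar s},\Q/\Z(2))^{G_K}$.
\end{theorem}

We prove it in Section \ref{sec:exp}. The Lefschetz $(1,1)$ theorem yields a correspondence $\Gamma$ that factors through a curve and acts as an integer $m\geq1$ on geometric cohomology in degrees $\leq2$. Thus $(m-\Gamma)^3$ kills the geometrically trivial classes in $H^3$. On $CH^2$ the same operator is $m^3$, because a curve has no cycles of codimension $2$. This replaces the arguments of \cite[\S2.2]{CP}, which use the structure of $\mathcal K_2$-cohomology and Raskind's theorem on curves over number fields.

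In Section \ref{sec:lift} we pass from the exponent to the order. For a model $\cY\to U$ of $X$, most of \cite[\S\S3--4]{CP} serves to bound uniformly the exponent of $\Ker[CH^2(\cY)\to CH^2(X)]$. This requires Somekawa's reciprocity sequence, the Katz--Lang theorem, and an \'etale cover of $\cS$ controlling the N\'eron--Severi groups. We only need this kernel to be a torsion group, which is elementary. The equality $|B/nB|=|B[n]|$ for finite abelian groups $B$ makes the orders of its elements irrelevant.

Several ingredients have earlier sources. Combining the Hochschild--Serre filtration with restriction to a curve is the strategy of Colliot-Th\'el\`ene, Raskind and Salberger. The construction of $\Gamma$ is a variant of that of Murre's Picard projector \cite{Mu}. Nilpotence of a correspondence on the Hochschild--Serre filtration is the device used by Rosenschon and Sawant \cite{RS} for Rost nilpotence. Controlling $CH^2$ by correspondences goes back to Bloch and Srinivas \cite{BS}; see also \cite{Ka1,Ka2}. There one assumes a decomposition of the diagonal in the Chow group, whereas a cohomological identity suffices here. When $H^1(X,\cO_X)$ also vanishes, exponent bounds over arbitrary fields of characteristic $0$ are given in Colliot-Th\'el\`ene's appendix to \cite{Ka1}. Finally, the theorems of Deligne, Hermite and Cadoret--Tamagawa play the same roles as in \cite{CP}. The last of these is needed only for Theorem \ref{thm:curve}.

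\subsection{Notation}

For an abelian group $A$, the symbols $A[n]$, $A\{\ell\}$ and $A_\tors$ denote its $n$-torsion, its $\ell$-primary torsion and its full torsion. For a variety $X$ over a perfect field $K$, we put $\bar X=X_{\bar K}$ and $G_K=\mathrm{Gal}(\bar K/K)$. If $s\in S(K)$, then $\cX_s$ is the $K$-variety obtained by pull-back, and $\cX_{\bar s}$ is its extension to $\bar K$. Cohomology is \'etale unless stated otherwise. For Chow groups of schemes over a Dedekind base we follow \cite[\S20.1]{Fu}.

\section{Uniformity of the exponent}\label{sec:exp}

\subsection{Galois invariants in degree $3$}

Let $X$ be smooth and projective over a field $K$ of characteristic $0$. Put
\[
I(X)=H^3(\bar X,\Q/\Z(2))^{G_K},\qquad
\Lambda_\ell(X)=H^3(\bar X,\Z_\ell(2))/\tors .
\]
Let $b(X)$ be the third Betti number of $\bar X$, and let $t(X)=\prod_\ell|H^4(\bar X,\Z_\ell)_\tors|$, which is finite by comparison with singular cohomology. By smooth proper base change, $b$ and $t$ are locally constant, hence bounded, in a family over a $\Q$-scheme of finite type. We have the $G_K$-equivariant exact sequence
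\begin{equation}\label{eq:coeff}
0\to\Lambda_\ell(X)\otimes\Q_\ell/\Z_\ell\to H^3(\bar X,\Q_\ell/\Z_\ell(2))\to H^4(\bar X,\Z_\ell(2))_\tors\to0 .
\end{equation}
The following weight argument is classical; compare \cite{CTSS}.

\begin{lemma}\label{lem:weil}
Suppose that $K$ is a number field and that $X$ has good reduction at a place $v$ whose residue field has $q$ elements. Then the prime-to-$q$ part of $I(X)$ has order at most $t(X)\,(2q^2)^{b(X)}$.
\end{lemma}

\begin{proof}
Write $b=b(X)$. Let $\phi\in G_K$ be a geometric Frobenius at $v$, and let $\ell\nmid q$. By smooth proper base change and \cite[Th\'eor\`eme 1.6]{De}, the characteristic polynomial $P$ of $\phi$ on $H^3(\bar X,\Q_\ell)$ has integer coefficients, is independent of $\ell$, and has complex roots of absolute value $q^{3/2}$. Hence $0<|P(q^2)|\leq(2q^2)^b$.

The determinant of $1-\phi$ on $\Lambda_\ell(X)$ is $q^{-2b}P(q^2)$. So the order of its kernel on $\Lambda_\ell(X)\otimes\Q_\ell/\Z_\ell$ is the $\ell$-part of $P(q^2)$. Now use \eqref{eq:coeff} and multiply over $\ell$.
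\end{proof}

The next proposition is used only for Theorem \ref{thm:curve}. It is a known consequence of the following theorem of Cadoret and Tamagawa \cite[Theorem 1.1]{CaT2}. Let $S$ be a smooth, separated, geometrically connected curve over a number field $k$. Let $\rho:\pi_1(S)\to\mathrm{GL}_b(\Z_\ell)$ be continuous with image $G$, and assume that the Lie algebra of $\rho(\pi_1(S_{\bar k}))$ is perfect. Then for each $d$ there is an integer $c$ such that, for all but finitely many closed points $x$ of degree $\leq d$, the image of $G_{\kappa(x)}$ has index $\leq c$ in $G$. The assumption holds for the cohomology of a smooth proper family \cite[\S5]{CaT1}, and Tate twists do not affect it.

\begin{proposition}\label{prop:CaT}
In the setting of Theorem \ref{thm:curve}, the order of $I(\cX_s)\{\ell\}$ is bounded in terms of $\pi$, $\ell$ and $d$.
\end{proposition}

\begin{proof}
Let $G_s$ be the image of $G_K$ in $\Aut(\Lambda_\ell(\cX_s))$. Apply the theorem just quoted to the local system formed by the lattices $\Lambda_\ell$ on the smooth locus of $S$. Unless $s$ lies over one of finitely many closed points $x$, which include the singular points, $G_s$ is identified with an open subgroup of index $\leq cd$ in $G$. If $s$ lies over such an $x$, then $G_s$ is open of index $\leq d$ in $G_x$.

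A compact $\ell$-adic Lie group is topologically finitely generated, so it has finitely many open subgroups of a given index. The pairs $(\Lambda_\ell(\cX_s),G_s)$ therefore fall into finitely many isomorphism classes. For each class, $(\Lambda_\ell(\cX_s)\otimes\Q_\ell/\Z_\ell)^{G_s}$ is finite, by Lemma \ref{lem:weil} at a good place prime to $\ell$. We conclude by \eqref{eq:coeff}.
\end{proof}

\subsection{Exponent of the arithmetic part}

\subsubsection{Torsion cycles and \'etale cohomology: reminders}

We use two general consequences of the Merkurjev--Suslin theorem. Neither involves hypothesis (H).

\begin{theorem}[Bloch, Merkurjev--Suslin]\label{thm:BMS}
\leavevmode
\begin{enumerate}
\item Let $X$ be smooth and projective over a field of characteristic $0$. There are a subgroup $NH^3(X)\subset H^3(X,\Q/\Z(2))$ and a surjection
\[
\beta:NH^3(X)\to CH^2(X)_\tors,
\]
compatible with field extensions and with algebraic correspondences of degree $0$.
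\item Let $\cY$ be smooth and projective over an open subset $U\subset\Spec\cO_k$, where $k$ is a number field, and let $n$ be invertible on $U$. Then $CH^2(\cY)[n]$ is a subquotient of $H^3(\cY,\mu_n^{\otimes2})$.
\end{enumerate}
\end{theorem}

See \cite[(3.11) and Th\'eor\`eme 6.2]{CT}, or \cite{GL} and \cite[Theorem 1.2]{Ge} for the motivic formulation. In that formulation, $NH^3(X)$ is the motivic cohomology group $H^3_{\mathcal M}(X,\Q/\Z(2))$, embedded by the \'etale cycle map, and $\beta$ is the Bockstein map to $H^4_{\mathcal M}(X,\Z(2))=CH^2(X)$. Both maps commute with pull-back, product with a cycle class and projective push-forward, hence with correspondences; see \cite[\S7.1]{CD} and \cite[\S3]{RS}.

Adapting the terminology of \cite{CP}, we call
\[
T(X)=\beta\big(\Ker[NH^3(X)\to I(X)]\big)
\]
the \emph{arithmetic part} of $CH^2(X)_\tors$. By construction,
\begin{equation}\label{eq:subq}
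CH^2(X)_\tors/T(X)\ \text{ is a subquotient of }\ I(X).
\end{equation}

\subsubsection{A correspondence through a curve}

Let $X$ be smooth and projective over a field $K$ of characteristic $0$. Consider a triple $(C,f,L)$ over $K$, where $C$ is a smooth projective curve, \emph{not necessarily connected}, $f:C\to X$ is a morphism, and $L$ is a line bundle on $C\times X$. It defines a correspondence of degree $0$, which acts on the Chow groups and on the cohomology of $X$ by
\begin{equation}\label{eq:Gamma}
\Gamma(\alpha)=\pr_{X*}\big(c_1(L)\cdot\pr_C^*f^*\alpha\big).
\end{equation}

\begin{definition}
The triple has \emph{multiplier} $m$, an integer $\geq1$, if $\Gamma$ is multiplication by $m$ on $H^j(\bar X,\Q/\Z(2))$ for $j=0,1,2$.
\end{definition}

\begin{lemma}\label{lem:exist}
A smooth connected projective complex variety $X$ with $H^2(X,\cO_X)=0$ admits a triple with some multiplier $m$.
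\end{lemma}

\begin{proof}
By the comparison theorem we may use singular cohomology and omit the twist in $\Q/\Z(2)$.

We first choose $f:C\to X$ such that $f^*:H^j(X,\Q)\to H^j(C,\Q)$ is injective for $j\leq2$. This is trivial if $e=\dim X\leq1$, so assume $e\geq2$. By the Lefschetz $(1,1)$ theorem, $H^2(X,\Q)$ is spanned by divisors. By hard Lefschetz, its dual $H^{2e-2}(X,\Q)$ is then spanned by the classes of finitely many integral curves. Let $C$ be the disjoint union of their normalizations and of a smooth curve cut out on $X$ by hyperplanes. The former curves give injectivity for $j=2$. The latter gives it for $j=0,1$, by weak Lefschetz.

Polarizable rational Hodge structures form a semisimple category. Hence $f^*$ has left inverses $r_j:H^j(C,\Q)\to H^j(X,\Q)$, for $j\leq2$, that are morphisms of Hodge structures. By the K\"unneth formula and Poincar\'e duality on $C$, the map sending $\theta$ to $\pr_{X*}(\theta\cdot\pr_C^*(-))$ is an isomorphism of Hodge structures
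\[
H^2(C\times X,\Q(1))\ \simeq\ \bigoplus_{j=0}^2\Hom\big(H^j(C,\Q),H^j(X,\Q)\big).
\]
So $(r_0,r_1,r_2)$ corresponds to a Hodge class $\theta$. By the $(1,1)$ theorem, $m\theta=c_1(L)$ for some $m\geq1$ and some line bundle $L$. Then $\Gamma=m$ on $H^j(X,\Q)$ for $j\leq2$.

It follows that $\Gamma-m$ vanishes on the image of $H^j(X,\Q)\to H^j(X,\Q/\Z)$. The cokernel of this map is the finite group $H^{j+1}(X,\Z)_\tors$. If $a\geq1$ kills these three cokernels, then $(C,f,L^{\otimes a})$ has multiplier $am$.
\end{proof}

\begin{proposition}\label{prop:cube}
If $X$ admits a triple over $K$ with multiplier $m$, then $m^3\,T(X)=0$.
\end{proposition}

\begin{proof}
Pull-back, cup product with $c_1(L)$ and the trace map of $\pr_X$ are morphisms in the derived category of \'etale sheaves. So \eqref{eq:Gamma} defines an endomorphism of the derived direct image of $\Q/\Z(2)$ under $X\to\Spec K$, and hence of the Hochschild--Serre spectral sequence
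\[
E_2^{i,j}=H^i\big(K,H^j(\bar X,\Q/\Z(2))\big)\Longrightarrow H^{i+j}(X,\Q/\Z(2)).
\]
By assumption, $m-\Gamma$ is zero on $E_2^{i,j}$ for $j\leq2$. The kernel of $H^3(X,\Q/\Z(2))\to I(X)$ has a $\Gamma$-stable filtration with the three graded pieces $E_\infty^{1,2}$, $E_\infty^{2,1}$ and $E_\infty^{3,0}$. It is therefore killed by $(m-\Gamma)^3$. As $\beta$ commutes with $\Gamma$, so is $T(X)$.

On the other hand, $\Gamma$ is zero on $CH^2(X)$, since it factors through $CH^2(C)=0$. Thus $(m-\Gamma)^3=m^3$ on $T(X)$.
\end{proof}

\subsubsection{Variation in a family}

\begin{proof}[Proof of Theorem \ref{thm:key}]
It is enough to find an integer $M\geq1$ that kills all the groups $T(\cX_s)$. Indeed, $M\cdot CH^2(\cX_s)_\tors$ is then a quotient of $CH^2(\cX_s)_\tors/T(\cX_s)$, and \eqref{eq:subq} applies. By noetherian induction, we may assume that $S=\Spec A$ is integral, and we may shrink $S$.

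Embed $A$ in $\C$. Lemma \ref{lem:exist} gives a triple on $\cX_\C$ with some multiplier $m$. It spreads out over $W=\Spec R$, for a finitely generated $A$-subalgebra $R\subset\C$, with the curve smooth and projective over $W$. Formula \eqref{eq:Gamma} defines endomorphisms of the sheaves $R^j\pi_{W*}\Q/\Z(2)$, compatibly with base change. These sheaves are direct limits of finite locally constant sheaves, and $W$ is connected. For $j\leq2$, the equality $\Gamma=m$ holds at one geometric point of $W$, hence at all of them. So every fibre of $\cX_W\to W$ has a triple with multiplier $m$.

Choose a closed point of the generic fibre of $W\to S$, of degree $\delta$ say. After shrinking $S$, its closure in $W$ is finite \'etale of degree $\delta$ over $S$. Every $s\in S(K)$ then lifts to $W(K')$ for an extension $K'/K$ of degree at most $\delta$. Base change maps $T(\cX_s)$ into $T((\cX_s)_{K'})$. By Proposition \ref{prop:cube}, the group $m^3T(\cX_s)$ thus lies in the kernel of $CH^2(\cX_s)\to CH^2((\cX_s)_{K'})$. By push-forward, this kernel is killed by $[K':K]$. We may take $M=\delta!\,m^3$.
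\end{proof}

\subsection{Uniform exponent}

\begin{proof}[Proof of Theorem \ref{thm:curve}]
By Theorem \ref{thm:key}, the group $M\cdot CH^2(\cX_s)\{\ell\}$ is a subquotient of $I(\cX_s)\{\ell\}$. The order of the latter is bounded by Proposition \ref{prop:CaT}.
\end{proof}

Over a base of arbitrary dimension, we recover \cite[Th\'eor\`eme 2.13]{CP}.

\begin{corollary}\label{cor:exp}
In the setting of Theorem \ref{thm:main}, all the groups $CH^2(\cX_s)_\tors$ are killed by one integer $n\geq1$. It depends only on $\pi$, on $d=[k:\Q]$ and on the number $r$ of points of $\Spec\cO_k$ outside $U$.
\end{corollary}

\begin{proof}
At least two of the first $r+2$ prime numbers lie below points of $U$. The residue fields at two such points have different characteristics, and their orders are bounded in terms of $d$ and $r$. Lemma \ref{lem:weil}, applied at both points, gives $|I(\cX_s)|\leq c$ for an integer $c=c(\pi,d,r)$. Take $n=c!\,M$, where $M$ is given by Theorem \ref{thm:key} for the family over $\cS_\Q$.
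\end{proof}

\section{Integral lifts}\label{sec:lift}

\subsection{Preliminaries}

In this subsection, $k$ is a number field, $U\subset\Spec\cO_k$ is a nonempty open subset, and $\cY\to U$ is a family whose generic fibre $X$ satisfies $H^2(X,\cO_X)=0$. The next lemma is the elementary part of the localization method; compare \cite[Lemmes 3.1 and 3.2]{CTR} and \cite[\S6]{CT}.

\begin{lemma}\label{lem:vertical}
The restriction map $CH^2(\cY)\to CH^2(X)$ is surjective, and its kernel is a torsion group.
\end{lemma}

\begin{proof}
Taking closures of cycles and of rational equivalences shows that the map is onto, and that its kernel is generated by the classes $i_{v*}D$. Here $v$ is a closed point of $U$, the map $i_v:\cY_v\to\cY$ is the inclusion, and $D\in\Pic(\cY_v)$.

To show that the kernel is torsion, we may replace $U$ by its normalization in a finite extension of $k$. Indeed, pull-back followed by push-forward along a finite flat map is multiplication by the degree. We may thus assume that $\Pic(X)\to\NS(\bar X)$ is onto.

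Fix $v$, and a prime $\ell$ invertible at $v$. Line bundles on $X$ extend to the regular scheme $\cY$. Since $H^2(X,\cO_X)=0$, their classes span $H^2(\bar X,\Q_\ell(1))\simeq H^2(\cY_{\bar v},\Q_\ell(1))$. In other words, the composite
\[
\Pic(\cY)\otimes\Q_\ell\to\Pic(\cY_v)\otimes\Q_\ell\to H^2(\cY_{\bar v},\Q_\ell(1))
\]
is surjective. The second arrow is injective. Indeed, $\NS(\cY_{\bar v})\otimes\Q_\ell$ embeds in $H^2$, and the kernel of $\Pic(\cY_v)\to\NS(\cY_{\bar v})$ is finite, since it embeds in the group of points of $\Pic^0_{\cY_v}$ over the finite field $\kappa(v)$. So the first arrow is onto, and $\Pic(\cY)\to\Pic(\cY_v)$ has torsion cokernel.

Given $D$, we can therefore write $aD=i_v^*L$ with $a\geq1$ and $L\in\Pic(\cY)$. Then
\[
a\,i_{v*}D=c_1(L)\cap[\cY_v].
\]
This class is torsion, because $[\cY_v]$ is pulled back from the finite group $\Pic(U)$.
\end{proof}

\begin{proposition}\label{prop:count}
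If $n$ is invertible on $U$ and kills $CH^2(X)_\tors$, then
\[
|CH^2(X)_\tors|\leq|H^3(\cY,\mu_n^{\otimes2})|.
\]
\end{proposition}

\begin{proof}
It suffices to bound the order of each finite subgroup $A\subset CH^2(X)$. Lift the elements of $A$ to $CH^2(\cY)$. By Lemma \ref{lem:vertical} the lifts are torsion, so they generate a finite group $B$ that maps onto $A$. Since $nA=0$, we obtain
\[
|A|\leq|B/nB|=|B[n]|\leq|CH^2(\cY)[n]|\leq|H^3(\cY,\mu_n^{\otimes2})|.
\]
The last inequality is Theorem \ref{thm:BMS}(2).
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Let $n$ be the integer of Corollary \ref{cor:exp}, and put $V=U[1/n]$. Both depend only on $\pi$ and $U$. Given a morphism $U\to\cS$ extending $s$, let $g:\cY\to V$ be the pull-back of $\pi$ to $V$. Proposition \ref{prop:count} and the Leray spectral sequence give
\begin{equation}\label{eq:final}
|CH^2(\cX_s)_\tors|\leq\prod_{j=0}^3\big|H^{3-j}(V,R^jg_*\mu_n^{\otimes2})\big|.
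\end{equation}

We finish with the argument of \cite[Proposition 4.8]{CP}. The sheaf $R^jg_*\mu_n^{\otimes2}$ is locally constant, with stalk the finite group $F=H^j(\cX_{\bar s},\mu_n^{\otimes2})$. Up to isomorphism, $F$ depends only on $j$ and on the connected component of $\cS_\Q$ containing $s$. By Hermite's theorem, $k$ has only finitely many extensions of bounded degree that are unramified over $V$. So there are only finitely many continuous homomorphisms $\pi_1(V)\to\Aut(F)$.

Hence, as $s$ varies, only finitely many isomorphism classes of sheaves occur in \eqref{eq:final}. Each has finite cohomology groups, being a constructible sheaf of $\Z/n$-modules on $V$ with $n$ invertible \cite[II.7.1]{Mi}. The right-hand side of \eqref{eq:final} is therefore bounded independently of $s$. \qed

\end{document}
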